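\documentclass{amsart}

\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\ch}{\mathcal{H}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\HC}{\mathsf{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Pruned covers and the quasi-polynomiality of Hurwitz cycles}
\author{Claude}
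\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hurwitz numbers of the sphere, in every genus and with arbitrary ramification over any number of points, are piecewise quasi-polynomial in the ramification orders. The same holds for the homology classes of the compactified Hurwitz spaces in the moduli space of stable curves. The proof prunes every cover to one of finitely many cores. We also answer a question of Do and Norbury on the pruned Gromov--Witten invariants of $\bp^1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The enumeration of branched covers of $\bp^1$ with given ramification goes back to Hurwitz \cite{Hur}. Its dependence on the ramification orders is well understood when the ramification is simple over all but one or two points. With one exceptional point, the ELSV formula \cite{ELSV} shows that the count is a polynomial times an explicit factor. Do and Norbury \cite{DN} showed that the factor comes from trees which can be pruned from the cover. With two exceptional points, the count is piecewise polynomial by a theorem of Goulden, Jackson and Vakil \cite{GJV}. With three or more, formulae of this kind have been found in special families \cite{Boc,Che,LO}. In this paper we treat all Hurwitz numbers at once, and allow every ramification order to vary.

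Fix $g\geq0$, $k\geq3$ and a surjection $c:\{1,\ldots,n\}\to\{1,\ldots,k\}$. We call $c(i)$ the {\em colour} of $i$.

\begin{definition}
Let $\mu\in\bz_{>0}^n$ and let $b=(b_1,\ldots,b_k)$ be distinct points of $\bp^1$. A {\em cover of type $(g,c,\mu)$ over $b$} is a holomorphic map $f:\Sigma\to\bp^1$ from a connected compact Riemann surface of genus $g$, together with distinct points $p_1,\ldots,p_n\in\Sigma$, such that $f(p_i)=b_{c(i)}$, the local degree at $p_i$ is $\mu_i$, and $f$ is unramified at every other point. The {\em Hurwitz number} $H_{g,c}(\mu)$ counts these covers with weight $1/|\Aut f|$.
\end{definition}

The degree $d$ is given by $2d=|\mu|-(2g-2+n)$. Up to a factor for the labelling, every connected Hurwitz number of the sphere with at least three branch points is of this form: one lists in $\mu$ the parts greater than 1 of all the ramification profiles.

As $b$ moves, the covers sweep out a Hurwitz space of dimension $m=k-3$. Recording the source and target curves, and compactifying, gives the {\em Hurwitz cycle}
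\[
\HC_{g,c}(\mu)=\sum_{q=0}^m\HC^q_{g,c}(\mu),\qquad \HC^q_{g,c}(\mu)\in H_{2q}(\Mbar_{g,n};\bq)\otimes H_{2m-2q}(\Mbar_{0,k};\bq).
\]
The component $\HC^0$ is the Hurwitz number. The component $\HC^m$ is the class, with multiplicities, of the locus of pointed curves which admit such a cover. The hyperelliptic locus, with its Weierstrass points labelled, is a familiar case.

A {\em wall} is a hyperplane $\sum_{i\in I}\mu_i=\sum_{j\in J}\mu_j$ with $I$ and $J$ disjoint and non-empty. A {\em chamber} is a component of the complement of the walls in $\br_{>0}^n$. A function on $\bz^n$ is a {\em quasi-polynomial mod 2} if it is polynomial on each coset of $2\bz^n$.

\begin{theorem}\label{th:main}
For each chamber $\fc$ and each $0\leq q\leq k-3$, there is a homology-valued quasi-polynomial $Q$ mod 2 such that:
\begin{itemize}
\item[(i)] $\HC^q_{g,c}(\mu)=Q(\mu)$ for every $\mu\in\bz^n_{>0}$ in the closure of $\fc$.
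\item[(ii)] $Q(-\mu)=(-1)^qQ(\mu)$.
\item[(iii)] $Q$ has degree at most $6g-6+2n-q$.
\end{itemize}
In particular, on each closed chamber $H_{g,c}(\mu)$ is an even quasi-polynomial mod 2 of degree at most $6g-6+2n$.
\end{theorem}

Faber and Pandharipande \cite{FP} proved that the classes $\HC^m$ are tautological. The closest earlier result on their dependence on $\mu$ is due to Bertram, Cavalieri and Markwig \cite{BCM}, who proved piecewise polynomiality of double Hurwitz cycles in genus zero. Double Hurwitz problems occupy an affine subspace of our parameter space, and there the results of \cite{BCM,GJV} are more precise than ours about the period and the walls. Theorem~\ref{th:main} can also be viewed as an analogue of the polynomiality of the double ramification cycle, proven by Pixton and Zagier and by Spelier \cite{Spe}. Our result is in rational homology, and we make no claim about Chow groups.

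\begin{example}\label{ex:intro}
Let $g=0$ and $n=k=4$. Here $\HC^1$ is a number, the degree of the source map to $\Mbar_{0,4}$. With $Z=z_1z_2z_3z_4$ and $D=\prod_{i<j}(1-z_iz_j)$, we will find that
\[
\sum_\mu H_{0,c}(\mu)z^\mu=\frac ZD\Big(1+Z+\sum_{i<j}\frac{z_iz_j-Z}{1-z_iz_j}\Big),\qquad
\sum_\mu \HC^1_{0,c}(\mu)z^\mu=\frac ZD\,(1-Z).
\]
The non-zero coefficients of the first series are the numbers $\min_i\mu_i(\frac12|\mu|-\mu_i)$ of Liu and Osserman \cite{LO}. The second series is $Z$ times the Hilbert series of the Pl\"ucker quadric, in agreement with the count of rational functions with prescribed critical points \cite{Sch}. The degree bound in (iii) is attained in both cases.
\end{example}

The proof follows the strategy of \cite{DN}, which is to reduce an enumerative problem to a smaller core, but uses a different pruning operation. A cover can be enlarged by cutting it along a suitable arc from $p_i$ to $p_j$ and inserting a slit copy of $\bp^1$. This raises $\mu_i$ and $\mu_j$ by one. For generic $b$ the inserted spheres can be removed in a canonical way, and only finitely many pruned covers remain. They are indexed by the triangulations $T$ of a genus $g$ surface with vertices $p_1,\ldots,p_n$ in which adjacent vertices have different colours.

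The ramification $\nu(T,U)$ of the pruned cover depends on $b$ only through one of finitely many regions $U\subset\modm_{0,k}$. Each $T$ also determines an explicit map $Y_T:\modm_{0,k}\to\modm_{g,n}$, whose value at $b$ is glued from ideal hyperbolic triangles. Write $\Gamma_{T,U}$ for the graph of $Y_T$ over $U$. None of these objects, which are defined in Section~\ref{sec:covers}, depends on $\mu$.

\begin{theorem}\label{th:formula}
The Hurwitz cycle $\HC_{g,c}(\mu)$ is represented by the coefficient of $z^\mu$ in
\[
\sum_{T,U}\ \frac{z^{\nu(T,U)}}{|\Aut T|}\prod_{\text{edges }ij\text{ of }T}\frac1{1-z_iz_j}\ \cdot[\Gamma_{T,U}].
\]
\end{theorem}

The decomposition behind the pruning is Thurston's grafting description of projective structures \cite{Dum}, in the form given by Kulkarni and Pinkall \cite{KP}. A version with regular singularities appears in \cite{GG}. For genus zero covers with $c$ injective, Baba \cite{Bab} showed that every cover arises from the identity map by inserting spheres. We prove the case of the decomposition that we need, and it immediately gives the result for Hurwitz numbers. The main work is to pass from numbers to cycles. For this we deform the source map, by shrinking the grafted regions, to a map which sees only the pruned cover, and we control the deformation at the boundary of the moduli space.

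Do and Norbury end their paper with a question. Expanding the stationary Gromov--Witten invariants of $\bp^1$ in the rational parameter of their spectral curve produces quasi-polynomials $N_{g,n}(\mu)$. They asked whether these solve an enumerative problem, and observed that the computed values of $N_{0,n}$ are integers. They suggested that the answer should extend, to singular domains, the cycle Hurwitz numbers $P_{g,n}(\mu)$. These are the numbers $H_{g,c}(\mu)$ with $c$ bijective. We confirm the suggestion by a short deduction from the Gromov--Witten/Hurwitz correspondence of Okounkov and Pandharipande \cite{OP}.

\begin{theorem}\label{th:gw}
For $2g-2+n>0$:
\begin{itemize}
\item[(i)] $N_{g,n}(\mu)$ is the weighted count \eqref{eq:gwcount} of nodal covers of $\bp^1$ without rational tails.
\item[(ii)] The covers with no contracted component contribute $P_{g,n}(\mu)$.
\item[(iii)] In genus zero each cover contributes a non-negative integer, so $N_{0,n}(\mu)$ is an integer and $N_{0,n}(\mu)\geq P_{0,n}(\mu)$.
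\end{itemize}
\end{theorem}

Section~\ref{sec:bg} collects background. Hurwitz numbers are treated first, in Section~\ref{sec:covers}, since that case is elementary. Theorems~\ref{th:main} and~\ref{th:formula} are proven in Section~\ref{sec:cycles} and Theorem~\ref{th:gw} in Section~\ref{sec:gw}.

\section{Hurwitz cycles}\label{sec:bg}

An isomorphism of covers is an isomorphism of their domains which preserves the labels and commutes with the maps to $\bp^1$. We use coarse moduli spaces and rational coefficients, and we put
\[
\chi=2g-2+n,\qquad m=k-3,\qquad M=\Mbar_{g,n}\times\Mbar_{0,k}.
\]
By the Riemann existence theorem, the isomorphism classes of covers of type $(g,c,\mu)$ form a finite covering space $\ch\to\modm_{0,k}$ on which $|\Aut f|$ is locally constant. Let $[\ch]$ be its fundamental class, with each component weighted by $1/|\Aut f|$. The normalised space of admissible covers \cite{ACV} is a projective compactification $\overline\ch$, and $f\mapsto((\Sigma,p_1,\ldots,p_n),b)$ extends to a morphism $\overline\ch\to M$. The Hurwitz cycle $\HC_{g,c}(\mu)\in H_{2m}(M)$ is the image of the weighted fundamental class. The cohomology ring of $\Mbar_{0,k}$ is generated by boundary divisors \cite{Kee}, so the $\HC^q$ are the only K\"unneth components.

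We will need three standard results. The first describes the topology of $\Mbar_{g,n}$.

\begin{proposition}[\cite{Ber,HK}]\label{th:bers}
A sequence of smooth pointed curves converges to a stable curve $\Sigma_\infty$ if its terms admit label-preserving maps to $\Sigma_\infty$ with the following properties. They collapse disjoint simple closed curves to the nodes and are homeomorphisms elsewhere. Their inverses are $(1+o(1))$-quasiconformal on each compact set which avoids the nodes and labelled points.
\end{proposition}

The second lets us ignore small sets. We write $H_*$ for Borel--Moore homology, the dual of compactly supported sheaf cohomology. It is covariant for proper maps, invariant under proper homotopy, and equal to ordinary homology on $M$. Dimension means covering dimension.

\begin{proposition}[\cite{Bre,HW}]\label{th:dim}
\begin{itemize}
\item[(a)] If a continuous map $L\to L'$ of compact metric spaces has finite fibres, then $\dim L\leq\dim L'$.
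\item[(b)] Let $L$ be a closed subset of a compact metric space $K$. The restriction $H_j(K)\to H_j(K\setminus L)$ is injective if $\dim L\leq j-1$ and bijective if $\dim L\leq j-2$.
\end{itemize}
\end{proposition}

The third concerns lattice points. Let $A$ be an $n\times E$ matrix of rank $n$ with non-negative integer entries and no zero column, and put $\Phi(v)=\#\{u\in\bz_{\geq0}^E\mid Au=v\}$.

\begin{proposition}[\cite{DM,SV}]\label{th:partition}
Let $\fc\subset\br^n$ be a non-empty open convex cone which meets no hyperplane spanned by columns of $A$. There is a quasi-polynomial $\Phi_\fc$ of degree at most $E-n$ which equals $\Phi$ at all integer points of $\fc-A[0,1]^E$. It is polynomial on the cosets of the intersection of the lattices generated by the bases among the columns. Moreover, with $\mathbf 1=(1,\ldots,1)$,
\begin{equation}\label{eq:recip}
\Phi_\fc(-v)=(-1)^{E-n}\,\Phi_\fc(v-A\mathbf 1).
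\end{equation}
\end{proposition}

If $\fc$ lies outside the cone spanned by the columns then $\Phi_\fc=0$. Otherwise, for $v\in\fc$, equation \eqref{eq:recip} is Ehrhart--Macdonald reciprocity for the polytope $\{u\geq0\mid Au=v\}$, and it follows for all $v$ by quasi-polynomiality.

\section{Pruned covers}\label{sec:covers}

\subsection{Triangles and lunes}

A {\em coloured triangulation} is a cell decomposition of a connected closed oriented surface of genus $g$ into triangles, with vertices $p_1,\ldots,p_n$, in which each triangle has vertices of three different colours. Multiple edges are allowed. There are $2\chi$ triangles and $E=3\chi$ edges, so there are finitely many coloured triangulations up to isomorphism preserving orientation and labels. The incidence matrix $A_T$ has one column for each edge $ij$, with entry 1 in rows $i$ and $j$ and 0 elsewhere.

Given $b$, place the vertex $p_i$ at $b_{c(i)}$. Direct an edge $e$, and choose a M\"obius coordinate $\zeta$ in which it runs from $0$ to $\infty$. Let $w$ and $w'$ be the third vertices of the triangles on its right and left. The cross-ratio
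\[
X_e(b)=-w'/w\in\bc^*
\]
is independent of these choices, as in \cite{FG}. Put a vertex at $\infty$ and list its neighbours $x_j$ in cyclic order. The cross-ratios of its edges are then $(x_{j+1}-x_j)/(x_j-x_{j-1})$, so
\begin{equation}\label{eq:vertex}
\prod_{e\ni p_i}X_e(b)=1.
\end{equation}

Each side of an ideal hyperbolic triangle has a {\em foot}, where it meets the perpendicular from the opposite vertex.

\begin{definition}
For $\phi\in\br_{\geq0}^E$, the surface $\Sigma(T,b,\phi)$ is glued from an ideal hyperbolic triangle for each triangle of $T$ and a flat strip $\br\times[0,\phi_e]$ for each edge $e$. The gluings are isometries. They are chosen so that, measured along the strip in the direction of $e$, the foot of the left triangle lies at signed distance $\log|X_e(b)|$ from the foot of the right triangle. We call this distance the {\em shear}. We put $Y_T(b)=\Sigma(T,b,0)$.
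\end{definition}

By \eqref{eq:vertex}, horocyclic arcs in the triangles and transverse segments in the strips close up into loops around each vertex. These loops have bounded length and foliate an infinitely long end, which is therefore conformally a puncture. Filling in the punctures, we regard $\Sigma(T,b,\phi)$ as a point of $\modm_{g,n}$.

Call $\theta\in\br^E_{\geq0}$ {\em admissible} for $(b,\mu)$ if
\[
\theta_e\equiv\arg X_e(b)\pmod{2\pi}\quad\text{for every }e,\qquad A_T\theta=2\pi\mu.
\]
An admissible $\theta$ determines a cover $f:\Sigma(T,b,\theta)\to\bp^1$ as follows. For a triangle $\Delta$, let $D_\Delta\subset\bp^1$ be the open round disc whose oriented boundary passes through the three vertices in their cyclic order. Map $\Delta$ to the corresponding ideal triangle for the Poincar\'e metric of $D_\Delta$. At an edge $e$, scale $\zeta$ so that $w=1$. The discs of the right and left triangles are then
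\begin{equation}\label{eq:discs}
D_\Delta=\{0<\arg\zeta<\pi\},\qquad D_{\Delta'}=\{\theta_e<\arg\zeta<\theta_e+\pi\}.
\end{equation}
Map the strip by the exponential to the {\em lune} $\frac\pi2\leq\arg\zeta\leq\frac\pi2+\theta_e$, which may wind around the sphere several times. The two feet lie at $|\zeta|=1$ and $|\zeta|=|X_e|$, so the maps agree along the sides. They define a local biholomorphism away from the vertices. The total angle at $p_i$ is $2\pi\mu_i$, so $f$ is a cover of type $(g,c,\mu)$.

\begin{proposition}\label{th:decomp}
\begin{itemize}
\item[(a)] Every cover of type $(g,c,\mu)$ over $b$ arises from a coloured triangulation $T$ and an admissible $\theta$.
\item[(b)] After erasing the edges with $\theta_e=0$, the resulting decomposition into ideal polygons and lunes depends only on the cover.
\end{itemize}
\end{proposition}

\begin{proof}
Put $P=\{p_1,\ldots,p_n\}$ and $\Sigma^\circ=\Sigma\setminus P$. A {\em sheet} is a section $\sigma:D\to\Sigma^\circ$ of $f$ over an open round disc. It extends continuously to $\overline D\to\Sigma$. Its {\em contact points} are the points of $\partial D$ sent to $P$, and they lie among the $b_a$. Its {\em hull} is the image under $\sigma$ of the hyperbolic convex hull in $D$ of the contact points.

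We first show, following \cite{KP}, that each $p\in\Sigma^\circ$ lies in the hull of exactly one sheet. Choose the coordinate so that $f(p)=\infty$. Two round discs have connected intersection, so the sheets through $p$ combine to a section over an open set $\bp^1\setminus C$ with $C\subset\bc$ compact. The set $C$ has at least two points, since otherwise $f$ would be an isomorphism and $n\leq1$. The sheets through $p$ correspond to the closed Euclidean discs $B=\bp^1\setminus D$ containing $C$.

The contact points of such a sheet are exactly the points of $C\cap\partial B$. Indeed, a contact point clearly lies in $C$. If $x\in\partial D$ is not a contact point, then $\sigma$ extends over a neighbourhood of $x$. Take a smaller disc in $D$ which contains $\infty$ and is tangent to $\partial D$ at $x$. Enlarging it slightly gives a sheet through $p$ which covers $x$, so $x\notin C$. Hence $p$ lies in the hull if and only if the centre of $B$ lies in the Euclidean convex hull of $C\cap\partial B$. This condition characterises the smallest disc containing $C$, which exists and is unique.

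Thus $\Sigma^\circ$ is partitioned into hulls, each a geodesic or an ideal polygon. There are finitely many polygons, since only finitely many circles pass through three of the $b_a$.

Now take a geodesic hull or a side of a polygon. Put its ends at $0$ and $\infty$ with $D$ the upper half-plane. Then $\sigma\circ\exp$ is a lift of $\exp$ to $\Sigma^\circ$ on the strip $0<\operatorname{Im}<\pi$. Continue it to a maximal strip $\alpha<\operatorname{Im}<\beta$. This strip has finite height. Otherwise the lift would be periodic, as $f$ has finite degree, and would give a non-constant map from $\bc^*$ to the hyperbolic surface $\Sigma^\circ$. Since $f$ is locally a power map at the two ends, the only obstruction to continuation is a point of $P$ on the image of a boundary line. So both boundary lines meet $P$, and $\beta-\alpha>\pi$.

Each substrip of height $\pi$ defines a sheet, and these sheets are distinct because the lift is not periodic. The two extreme sheets have further contact points on their outer lines only, so their hulls are polygons with a side from $0$ to $\infty$. The other sheets have geodesic hulls, which sweep out an open lune of angle $\beta-\alpha-\pi$ between those two sides. Hence $\Sigma^\circ$ consists of finitely many polygons with their sides joined in pairs by lunes. The vertices of a polygon have distinct images, and so distinct colours. Triangulate the polygons, give each diagonal weight zero, and give each lune its angle as weight. Comparison with \eqref{eq:discs} shows that these weights are admissible and that they reproduce $f$. This proves (a).

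For (b), let $f$ be built from any $(T,\theta)$. We claim that each triangle $\Delta$ is contained in a sheet over $D_\Delta$. We must lift the half-plane of $D_\Delta$ beyond each side $e$, which in the notation of \eqref{eq:discs} is $\frac\pi2\leq\arg\zeta<\pi$. The part with $\arg\zeta\leq\frac\pi2+\theta_e$ lifts to the strip of $e$. The rest lies in $D_{\Delta'}$, where it is covered by $f(\Delta')$ and the half-planes beyond the other two sides of $\Delta'$. Lift the part in $f(\Delta')$, and repeat the procedure in those two half-planes.

Consider a point $\zeta=re^{i\varphi}$ which is passed on from $D_\Delta$ to $D_{\Delta'}$. The Poincar\'e density at $\zeta$ changes from $1/(r\sin\varphi)$ to $1/(r\sin(\varphi-\theta_e))$. This is a strict decrease when $\theta_e>0$, so the point never returns to a disc that it has left. When $\theta_e=0$ the disc is unchanged. A run of such steps visits non-overlapping ideal triangles of one disc with vertices among the $b_a$, and there are at most $k-2$ of these. As there are finitely many discs, the procedure stops after a bounded number of steps. It yields a continuous section, which proves the claim.

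Each triangle of $T$ therefore lies isometrically in a polygonal hull. The triangles have total area $2\pi\chi$, and by (a) so do the polygonal hulls. Hence the triangles tile the polygonal hulls, and the open lunes of positive angle are the components of the complement.
\end{proof}

\subsection{The pruning correspondence}

Call $b$ {\em generic} if no four of its points lie on a circle. The generic configurations form a semi-algebraic open subset of $\modm_{0,k}$. Its finitely many components are the {\em regions} $U$.

If the two vertices opposite an edge have the same colour then $X_e=-1$. Otherwise $X_e(b)$ is not real for generic $b$. So $X_e$ has an argument $\vartheta_e(b)\in(0,2\pi)$ which is continuous on each region. By \eqref{eq:vertex} the vector
\begin{equation}\label{eq:nu}
\nu(T,U)=\tfrac1{2\pi}A_T\,\vartheta(b),\qquad b\in U,
\end{equation}
has positive integer entries, and hence does not depend on the choice of $b\in U$.

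\begin{definition}
A cover over a generic configuration is {\em pruned} if all of its lunes have angle less than $2\pi$.
\end{definition}

Each coloured triangulation carries exactly one pruned cover, given by $\theta=\vartheta$, and its ramification is $\nu(T,U)$. Any other cover is pruned by removing whole spheres from its lunes. Let $\Phi_T$ be the counting function of Proposition~\ref{th:partition} for the matrix $A_T$, so that $\sum_v\Phi_T(v)z^v=\prod_{ij}(1-z_iz_j)^{-1}$ with one factor for each edge.

\begin{proposition}\label{th:pruning}
For any region $U$,
\[
H_{g,c}(\mu)=\sum_T\frac{\Phi_T(\mu-\nu(T,U))}{|\Aut T|}.
\]
The summand is the weighted number of covers over any $b\in U$ with triangulation $T$.
\end{proposition}

\begin{proof}
The admissible weights are $\theta=\vartheta+2\pi u$, where $u\in\bz^E_{\geq0}$ and $A_Tu=\mu-\nu(T,U)$. None of them vanishes on any edge. By Proposition~\ref{th:decomp}, the pair $(T,\theta)$ is then canonically attached to the cover, and the two have the same automorphisms. The formula follows from the orbit-stabiliser theorem.
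\end{proof}

\begin{example}
If $k=3$ then every $\vartheta_e$ equals $\pi$. If also $n=3$, then each pair of vertices is joined by $2g+1$ edges, so the pruned covers have degree $2g+1$ and are totally ramified over three points. For $|\mu|=2d+2g+1$ and $\mu_i\leq d$ we obtain
\[
P_{g,3}(\mu)=P_{g,3}(2g+1,2g+1,2g+1)\prod_{i=1}^3\binom{d-\mu_i+2g}{2g}.
\]
These numbers were first computed by Boccara \cite{Boc}.
\end{example}

\begin{example}\label{ex:04}
For $g=0$ and $n=k=4$ there are two regions and eight coloured triangulations. Two of these are tetrahedra. On either region, the angles $\vartheta_e$ at a vertex are $\pi-\alpha_j$ for one tetrahedron and $\pi+\alpha_j$ for the other, where $\alpha_1,\alpha_2,\alpha_3$ are the angles of a Euclidean triangle. So $\nu=(1,1,1,1)$ or $(2,2,2,2)$. Each of the other six triangulations has a double edge $ij$ separating two vertices of valence two. It has $\nu_i=\nu_j=2$, and its other two entries equal 1. This gives the first formula of Example~\ref{ex:intro}.
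\end{example}

\begin{lemma}\label{th:quasi}
For each chamber $\fc$ and coloured triangulation $T$, there is a quasi-polynomial $\Phi_{T,\fc}$ mod 2, of degree at most $6g-6+2n$, such that $\Phi_{T,\fc}(-v)=\Phi_{T,\fc}(v-A_T\mathbf 1)$ and
\[
\Phi_T(\mu-\nu(T,U))=\Phi_{T,\fc}(\mu-\nu(T,U))
\]
for every region $U$ and every integer point $\mu$ of $\overline\fc$.
\end{lemma}

\begin{proof}
Consider the equations $y_i+y_j=0$ indexed by the edges of a spanning subgraph. Their solutions have one basis vector for each bipartite component, equal to $\pm1$ on that component and zero elsewhere. Since $T$ is connected and contains a triangle, $A_T$ has rank $n$. It also follows that a hyperplane spanned by columns is a wall or a coordinate hyperplane, so Proposition~\ref{th:partition} applies to $\fc$.

In the subgraph given by a basis of columns, every component contains an odd cycle. The alternating sum of the columns along an odd closed walk from $p_i$ is twice the $i$th unit vector. So every basis generates a lattice containing $2\bz^n$. The number $E-n=6g-6+2n$ is even, which gives the sign in \eqref{eq:recip}. Finally, by \eqref{eq:nu} the vector $\nu(T,U)$ lies in the open set $A_T(0,1)^E$. Hence $\mu-\nu(T,U)\in\fc-A_T[0,1]^E$ for all $\mu\in\overline\fc$.
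\end{proof}

\section{Pruned Hurwitz cycles}\label{sec:cycles}

The domain $\Sigma(T,b,\theta)$ of a cover depends on $\mu$ through the widths of its strips. We will shrink these widths to zero. Since $\ch$ is not compact, this could change the homology class, so we first study the surfaces $\Sigma(T,b,\phi)$ as the points $b_a$ collide.

\subsection{Degenerations}

Let $b^\infty\in\Mbar_{0,k}$ be a stable curve. For each component $v$ of $b^\infty$, the $a$th marked point retracts to a special point $b^v_a$ of $v$. If $b\to b^\infty$, then there is a M\"obius coordinate, depending on $b$, in which $b_a\to b_a^v$ for all $a$. We call it the {\em $v$-chart}.

An edge of $T$ is {\em $v$-visible} if its ends retract to different points of $v$. A triangle has 0, 2 or 3 visible sides. Call it {\em $v$-thin} if it has two and {\em $v$-thick} if it has three. Each triangle is thick for exactly one $v$, the component which separates its three colours. A {\em band} is a sequence of $v$-visible edges which leads from a side of a $v$-thick triangle, through $v$-thin triangles, to another such side.

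Gluing the $v$-thick triangles to one another as the bands prescribe gives a triangulated surface $T_v$, possibly disconnected or empty, with one edge for each band. Its vertices are placed at special points of $v$, with distinct positions in each triangle. So the cross-ratios $X_\beta(b^v)$ of the bands $\beta$ are defined, and so are the surfaces $\Sigma(T_v,b^v,\,\cdot\,)$.

\begin{lemma}\label{th:degen}
Let $(b,\phi)$ run through a sequence with $b\to b^\infty\in\Mbar_{0,k}$ and $\phi\to\phi^\infty\in\br^E_{\geq0}$. For each band $\beta$ of $v$, put $\phi^v_\beta=\sum_{e\in\beta}\phi_e^\infty$.
\begin{itemize}
\item[(a)] For each band, $\prod_{e\in\beta}X_e(b)\to X_\beta(b^v)$.
\item[(b)] $\Sigma(T,b,\phi)$ converges in $\Mbar_{g,n}$. The limit is obtained from $\bigsqcup_v\Sigma(T_v,b^v,\phi^v)$ by identifying some vertices in pairs and labelling the rest, in a pattern which depends only on $T$ and $b^\infty$.
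\end{itemize}
In particular, $\Sigma(T,b,\phi)$ is continuous on $\modm_{0,k}\times\br^E_{\geq0}$.
\end{lemma}

\begin{proof}
(a) Let the band be $e_1,\ldots,e_l$. Direct $e_j$ from $x_j$ to $y_j$ so that the band crosses it from right to left, and arrange the $v$-chart so that $x_j\to0$ and $y_j\to\infty$. Let $w_j$ and $w_j'$ be the third vertices before and after $e_j$. Then
\[
X_{e_j}=-\frac{h_j(w_j')}{h_j(w_j)},\qquad\text{where } h_j(\zeta)=\frac{\zeta-x_j}{1-\zeta/y_j}.
\]
For $j<l$, the edges $e_j$ and $e_{j+1}$ share a vertex of the thin triangle between them. If they share $y_j$, then $w_j'=x_{j+1}$ and $w_{j+1}=x_j$. If they share $x_j$, then $w'_j=y_{j+1}$ and $w_{j+1}=y_j$. In these two cases
\[
\frac{h_j(w_j')}{h_{j+1}(w_{j+1})}=-\frac{1-x_j/y_j}{1-x_{j+1}/y_j}\qquad\text{or}\qquad-\frac{1-x_j/y_{j+1}}{1-x_j/y_j},
\]
and both expressions tend to $-1$. Therefore
\begin{equation}\label{eq:partial}
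X_{e_1}\cdots X_{e_j}=-(1+o(1))\,\frac{h_j(w_j')}{h_1(w_1)}.
\end{equation}
The points $w_1$ and $w'_l$ have limits in $\bc^*$, so the case $j=l$ gives (a). For $j<l$, the product \eqref{eq:partial} tends to $0$ in the first case and to $\infty$ in the second.

(b) We first locate the pieces of the limit. Regard $\bp^1$ as the boundary of hyperbolic space $\mathbb H^3$. Map each triangle isometrically to the ideal triangle in $\mathbb H^3$ spanned by its vertices, and collapse each strip to the geodesic joining the ends of its edge. Because the shears are $\log|X_e|$, this defines a continuous map $\Pi$ from the punctured surface to $\mathbb H^3$. Let $o_v$ be a fixed base point of $\mathbb H^3$ in the $v$-chart. The changes of chart leave every compact subset of $PGL_2(\bc)$, so the distances between different $o_v$ tend to infinity.

Fix a large $R$ and let $\Sigma_v$ be the preimage under $\Pi$ of the ball of radius $R$ about $o_v$. The sets $\Sigma_v$ are eventually disjoint. Seen from $o_v$, a thick triangle converges to an ideal triangle, a thin triangle converges to a geodesic, and all other triangles and all invisible edges go to infinity. So $\Sigma_v$ eventually consists of
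\begin{itemize}
\item a hexagon in each $v$-thick triangle;
\item a quadrilateral joining the two visible sides of each $v$-thin triangle; and
\item a rectangle, possibly of width zero, across the strip of each $v$-visible edge.
\end{itemize}
Remove all of the $\Sigma_v$. Each triangle and strip falls into quadrilaterals and neighbourhoods of ideal vertices, and each of these pieces is glued to its neighbours along exactly two sides. So the complement consists of annuli and once-punctured discs. The components of $\Sigma_v$ which contain no hexagon are also annuli. The remaining components of $\Sigma_v$ form a copy of $T_v$ with neighbourhoods of its vertices removed. Hence the surface consists of these copies, joined by annuli and capped by once-punctured discs. The pattern is determined by $T$ and the dual tree of $b^\infty$.

We now compare metrics. The thick triangles are isometric to their counterparts in $\Sigma(T_v,b^v,\phi^v)$, so only the bands need attention. On a band, let $\tau$ be signed distance along the edges, measured from the foot of the first thick triangle. Extend it to be constant on the transverse segments of the strips, and on the horocycles about the shared vertex in each thin triangle. The triangle after $e_j$ has its foot at $\tau_j=\log|X_{e_1}\cdots X_{e_j}|$. By the remark after \eqref{eq:partial}, the feet of a thin triangle recede to infinity in the direction away from its shared vertex. So on any bounded range of $\tau$, a thin triangle has metric
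\[
\dd\tau^2+\epsilon^2e^{\pm2\tau}\dd t^2,\qquad 0\leq t\leq1,\qquad\epsilon=e^{-|\tau_j|}\to0.
\]
Let $u$ be arc length along the level curves of $\tau$, measured from the start of the band. On a bounded range of $\tau$, the band is the region $0\leq u\leq W(\tau)$, where $W\to\phi^v_\beta$ in the $C^1$ norm. Its metric is $\dd\tau^2+\dd u^2+o(1)$. Its total shear $\tau_l$ tends to $\log|X_\beta(b^v)|$ by (a).

Extend $(\tau,u)$ by Fermi coordinates to fixed small collars in the two thick triangles. A cut-off function across the collars absorbs the $o(1)$ errors in width and shear, even when $\phi_\beta^v=0$. In this way any compact subset of the punctured surface $\Sigma(T_v,b^v,\phi^v)$ embeds in $\Sigma_v$, for $R$ large, by a $(1+o(1))$-bi-Lipschitz map in the isotopy class described above.

Every component of the punctured surface $\Sigma(T_v,b^v,\phi^v)$ has an ideal triangulation, and so has negative Euler characteristic. The curve described in (b) is therefore stable. Letting $R\to\infty$ slowly along the sequence, we conclude by Proposition~\ref{th:bers}.
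\end{proof}

\subsection{The pruning correspondence}

For $0\leq s\leq1$ define
\[
F_s:\ch\to M,\qquad F_s(f)=(\Sigma(T,b,s\theta),\,b),
\]
where $(T,\theta)$ is any pair which gives the cover $f$. By Proposition~\ref{th:decomp}(b) the choice does not matter. The map $F_1$ defines the Hurwitz cycle, and $F_0(f)=(Y_T(b),b)$.

The map $(f,s)\mapsto F_s(f)$ is continuous. To see this, take a convergent sequence of covers. Admissible weights are bounded by $2\pi|\mu|$, so along a subsequence $T$ is constant and $\theta$ converges to an admissible limit. The triangles and lunes then move continuously in $\bp^1$. The monodromy along fixed loops, with its labelled cycles, therefore eventually agrees with that of the cover built from the limiting data. So that cover is the limit in $\ch$, and Lemma~\ref{th:degen} applies.

Let $L\subset M\times[0,1]$ be the set of limits of sequences $(F_s(f),s)$ for which $b$ tends to the boundary $\partial\Mbar_{0,k}$. It is compact. Write $L_s\subset M$ for its slice at $s$. The following is the key point of the proof.

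\begin{lemma}\label{th:small}
The map $L\to\partial\Mbar_{0,k}\times[0,1]$ has finite fibres.
\end{lemma}

\begin{proof}
Take a sequence converging to a point of $L$ over $(b^\infty,s)$. As above, we may assume that $T$ is constant and that $\theta\to\theta^\infty$. By Lemma~\ref{th:degen}(b), the limit is determined by $T$, $b^\infty$, $s$ and the sums $\sum_{e\in\beta}\theta^\infty_e$ over bands. These sums are bounded in terms of $\mu$. By admissibility and Lemma~\ref{th:degen}(a), they are congruent to $\arg X_\beta(b^v)$ modulo $2\pi$. So there are finitely many possibilities.
\end{proof}

If $m=0$ there is no boundary and $L$ is empty. Otherwise Proposition~\ref{th:dim}(a) gives $\dim L\leq2m-1$ and $\dim L_s\leq2m-2$. Since $\ch\to\modm_{0,k}$ is proper, so are the maps
\[
\ch\times[0,1]\to(M\times[0,1])\setminus L\qquad\text{and}\qquad F_s:\ch\to M\setminus L_s.
\]
By Proposition~\ref{th:dim}(b), the class $(F_s)_*[\ch]$ extends uniquely to a class $\xi_s\in H_{2m}(M)$.

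\begin{proposition}\label{th:homotopy}
$\HC_{g,c}(\mu)=\xi_0$.
\end{proposition}

\begin{proof}
The Hurwitz cycle restricts to $(F_1)_*[\ch]$, so it equals $\xi_1$. Push $\xi_0$ and $\xi_1$ into $M\times[0,1]$ from its two ends. By proper homotopy invariance, they have the same restriction to the complement of $L$. That restriction is injective by Proposition~\ref{th:dim}(b), so $\xi_0=\xi_1$.
\end{proof}

We can now make Theorem~\ref{th:formula} precise and prove it. Let $K\subset M$ be the closure of the union of the graphs of all the $Y_T$. It does not depend on $\mu$, and by Lemma~\ref{th:degen} the map $K\to\Mbar_{0,k}$ has finite fibres. Let $K^\circ$ be the part of $K$ over $\modm_{0,k}$, and $K'$ the part over the generic configurations. Their complements in $K$ are empty if $m=0$, and otherwise have dimension at most $2m-2$ and $2m-1$. So Proposition~\ref{th:dim} gives
\begin{equation}\label{eq:inject}
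H_{2m}(K)\cong H_{2m}(K^\circ)\hookrightarrow H_{2m}(K').
\end{equation}
Each graph $\Gamma_{T,U}$, with the complex orientation of $U$, defines a class in $H_{2m}(K')$. A combination of these classes {\em represents} $\xi\in H_{2m}(M)$ if it lies in the image of \eqref{eq:inject} and its preimage in $H_{2m}(K)$ maps to $\xi$.

\begin{proof}[Proof of Theorem~\ref{th:formula}]
The map $F_0:\ch\to K^\circ$ is proper, so it defines a class $\eta\in H_{2m}(K)$. The image of $\eta$ in $H_{2m}(M)$ agrees with $\xi_0$ outside $L_0\cup(K\setminus K^\circ)$. It therefore equals $\HC_{g,c}(\mu)$ by Propositions~\ref{th:dim} and~\ref{th:homotopy}. The components of $\ch$ over a region $U$ are the families $(T,\vartheta+2\pi u)$ with $u$ fixed, and $F_0$ maps each of them homeomorphically to $\Gamma_{T,U}$. By Proposition~\ref{th:pruning}, the restriction of $\eta$ to $K'$ is
\[
\sum_{T,U}\frac{\Phi_T(\mu-\nu(T,U))}{|\Aut T|}\,[\Gamma_{T,U}].\qedhere
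\]
\end{proof}

\subsection{Quasi-polynomiality}

\begin{proof}[Proof of Theorem~\ref{th:main}(i) and (ii)]
Complex conjugation $b\mapsto\bar b$ replaces $X_e$ by $\overline{X_e}$, and so replaces $\vartheta_e$ by $2\pi-\vartheta_e$. Writing $U^*$ for the conjugate of a region $U$, we have
\begin{equation}\label{eq:conj}
Y_T(\bar b)=Y_T(b),\qquad\nu(T,U^*)=A_T\mathbf 1-\nu(T,U).
\end{equation}
Let $\iota$ be the involution of $M$ which is the identity on $\Mbar_{g,n}$ and conjugation on $\Mbar_{0,k}$. It preserves $K$ and $K'$, and $\iota_*[\Gamma_{T,U}]=(-1)^m[\Gamma_{T,U^*}]$.

Choose a linear left inverse of \eqref{eq:inject}, and average it so that it commutes with $\iota_*$. Apply it to $[\Gamma_{T,U}]/|\Aut T|$, push the result to $M$, and call the $q$th K\"unneth component $\gamma^q_{T,U}$. These classes do not depend on $\mu$, and Theorem~\ref{th:formula} gives
\begin{equation}\label{eq:linear}
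\HC^q_{g,c}(\mu)=\sum_{T,U}\Phi_T(\mu-\nu(T,U))\,\gamma^q_{T,U}.
\end{equation}
Define $Q$ by replacing $\Phi_T$ with $\Phi_{T,\fc}$ in this sum. Then (i) follows from Lemma~\ref{th:quasi}.

Conjugation negates the cohomology class of each boundary divisor of $\Mbar_{0,k}$, so $\iota_*$ acts on the $q$th K\"unneth component by $(-1)^{m-q}$. Hence $\gamma^q_{T,U^*}=(-1)^q\gamma^q_{T,U}$. By Lemma~\ref{th:quasi} and \eqref{eq:conj},
\[
Q(-\mu)=\sum_{T,U}\Phi_{T,\fc}(\mu-\nu(T,U^*))\,\gamma^q_{T,U}=(-1)^qQ(\mu).\qedhere
\]
\end{proof}

\begin{example}
Take $q=1$ in Example~\ref{ex:04}. The two regions are conjugate, so they contribute to \eqref{eq:linear} with opposite signs. The triangulations with a double edge have the same $\nu$ on both regions and cancel. The tetrahedra contribute a constant multiple of $(Z-Z^2)/D$. The constant is 1, since the source map is an isomorphism for $\mu=(1,1,1,1)$. This gives the second formula of Example~\ref{ex:intro}.
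\end{example}

Formula \eqref{eq:linear} bounds the degree by $6g-6+2n$. To gain a further $q$, we use the fact that the Hurwitz cycle is effective.

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
The class $\kappa=\kappa_1$ is ample on $\Mbar_{g,n}$ \cite{ACG}. Write $\psi_i$ and $\widehat\psi_a$ for the cotangent classes on $\Mbar_{g,n}$ and $\Mbar_{0,k}$. Choose an ample class $\ell$ on $\Mbar_{0,k}$ such that every $\ell-\widehat\psi_a$ is ample. We claim that every irreducible curve $B\subset\overline\ch$ which meets $\ch$ satisfies
\begin{equation}\label{eq:curve}
\kappa\cdot B\ \leq\ \chi^2\,\psi_i\cdot B\ \leq\ \frac{\chi^2}{\mu_i}\,\widehat\psi_{c(i)}\cdot B\ \leq\ \frac{\chi^2}{\mu_i}\,\ell\cdot B.
\end{equation}
After a finite base change, $B$ is smooth and carries a family of admissible covers. On the total space of the stabilised source curves, the divisor $\omega(\sum_jp_j)-\chi p_i$ has degree zero on fibres, where $\omega$ is the relative dualising class. Its square is $(\kappa-\chi^2\psi_i)\cdot B$, so the first inequality is the Hodge index theorem. Before stabilisation, the $\mu_i$th power of the cotangent line at $p_i$ is the cotangent line at $b_{c(i)}$. The cotangent line after stabilisation maps to the one before stabilisation, and this map is generically an isomorphism. This gives the second inequality, and the third holds by the choice of $\ell$.

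Put $\delta_q=\int_{\overline\ch}\kappa^q\ell^{m-q}$. Multiples of $\kappa$ and $\ell$ are free of base points on $\overline\ch$. So for $q<m$, the class $\kappa^q\ell^{m-q-1}$ is a non-negative combination of curves which meet $\ch$. Applying \eqref{eq:curve} with the largest $\mu_i$ gives $\delta_{q+1}\leq n\chi^2\delta_q/|\mu|$. Since $\delta_0$ is a constant multiple of $H_{g,c}(\mu)$, Proposition~\ref{th:pruning} and Lemma~\ref{th:quasi} give
\[
\delta_q=O\big(|\mu|^{6g-6+2n-q}\big).
\]

It remains to bound $\HC^q$ by $\delta_q$. The space $\Mbar_{g,n}$ is the quotient of a smooth projective variety by a finite group \cite{ACG}. We work on that variety, with the invariant effective cycle which lifts the Hurwitz cycle. Represent $\kappa$ and $\ell$ by K\"ahler forms. The cohomology of $\Mbar_{0,k}$ is algebraic, so $\HC^q$ is determined by its pairings with finitely many products $\alpha\wedge\alpha'$. Here $\alpha$ and $\alpha'$ are closed real forms on the two factors, of types $(q,q)$ and $(m-q,m-q)$. For a constant $C$ independent of $\mu$, the forms $C\kappa^q\pm\alpha$ and $C\ell^{m-q}\pm\alpha'$ are strongly positive. Their four products have non-negative integrals over an effective cycle. Adding these integrals in pairs gives $|\int\alpha\wedge\alpha'|\leq C^2\delta_q$. Hence $Q(\mu)=O(|\mu|^{6g-6+2n-q})$ on the open cone $\fc$, which proves (iii).
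\end{proof}

\section{Gromov--Witten invariants of $\bp^1$}\label{sec:gw}

In this section $2g-2+n>0$, and $\omega$ denotes the point class of $\bp^1$. By \cite{DOSS,NS}, the quasi-polynomials $N_{g,n}$ of \cite{DN} are related to the connected stationary invariants by
\[
\Big\langle\prod_{i=1}^nr_i!\,\tau_{r_i-1}(\omega)\Big\rangle_g=\sum_{\mu}N_{g,n}(\mu)\prod_{i=1}^n\mu_i\binom{r_i}{\frac{r_i-\mu_i}2},
\]
where $0<\mu_i\leq r_i$ and $\mu_i\equiv r_i \pmod 2$. The binomial coefficients express $(z+z^{-1})^r$ in terms of the functions $z^\mu+z^{-\mu}$, modulo constants. The inverse relation is given by the Chebyshev polynomials, so
\begin{equation}\label{eq:cheb}
N_{g,n}(\mu)=\Big\langle\prod_{i=1}^n\ \sum_{0\leq j<\mu_i/2}(-1)^j\frac{(\mu_i-j-1)!}{j!}\,\tau_{\mu_i-2j-1}(\omega)\Big\rangle_g.
\end{equation}

\subsection{Nodal covers}

Fix distinct points $b_1,\ldots,b_n\in\bp^1$.

\begin{definition}
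A {\em nodal cover} of genus $g$ consists of
\begin{itemize}
\item a branched cover $f:\Sigma\to\bp^1$ by a smooth curve, possibly disconnected or empty;
\item subsets $S_i\subset f^{-1}(b_i)$ whose union contains every ramification point; and
\item integers $h_i\geq0$, for $i=1,\ldots,n$.
\end{itemize}
Attach to $\Sigma$, along each $S_i$, a contracted component of genus $h_i$ which carries the label $p_i$. We require the resulting curve to be connected of arithmetic genus $g$. A {\em rational tail} is a component of $\Sigma$ which contains exactly one point of $\bigcup S_i$. The nodal cover is {\em pruned} if it has no rational tails.
\end{definition}

The moduli of the contracted components are not recorded. When $(h_i,|S_i|)=(0,1)$ the contracted component is unstable. We then regard it as absent, and regard the point of $S_i$ as $p_i$.

Let $\nu^i$ be the partition formed by the local degrees of $f$ at the points of $S_i$, and let $\mathcal S(t)=\sinh(t/2)/(t/2)$. For a partition $\nu$ with $l$ parts and a positive integer $\mu$, define $a$ by $\mu=|\nu|+l+2h-1+2a$. If $a$ is a non-negative integer and $(h,l)\neq(0,0)$, put
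\begin{equation}\label{eq:weight}
W_h(\mu;\nu)=\prod_{s=1}^l\nu_s\cdot\sum_{j=0}^a\frac{(-1)^{a-j}\,(\mu-a+j-1)!}{(a-j)!\,j!\,(|\nu|+j)!}\ [t^{2h}]\ \mathcal S(t)^{|\nu|+2j-1}\prod_{s=1}^l\mathcal S(\nu_st).
\end{equation}
Otherwise put $W_h(\mu;\nu)=0$. The count in Theorem~\ref{th:gw} is
\begin{equation}\label{eq:gwcount}
N_{g,n}(\mu)=\sum_{f\text{ pruned}}\frac1{|\Aut f|}\prod_{i=1}^nW_{h_i}(\mu_i;\nu^i),
\end{equation}
where automorphisms preserve each $S_i$. Only finitely many terms are non-zero.

\begin{lemma}\label{th:weights}
If $l=1$, then $W_0(\mu;\nu)$ equals $1$ when $\nu=(\mu)$ and $0$ otherwise. If $l\geq2$ and $a\in\bz_{\geq0}$, then
\[
W_0(\mu;\nu)=\prod_{s=1}^l\nu_s\cdot(l-2)!\binom{a+l-2}{l-2}\binom{a+|\nu|+l-2}{l-2}.
\]
\end{lemma}

\begin{proof}
The case $l=1$, $a=0$ is immediate. In all other cases, $(\mu-a+j-1)!/(|\nu|+j)!$ is the falling factorial of $a+|\nu|+l-2+j$ with $a+l-2$ factors. The sum in \eqref{eq:weight} is $1/a!$ times its $a$th forward difference at $j=0$. This vanishes for $l=1$ and has the stated value for $l\geq2$.
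\end{proof}

\subsection{The pruning correspondence}

\begin{proof}[Proof of Theorem~\ref{th:gw}]
The Gromov--Witten/Hurwitz correspondence and the formula for completion coefficients \cite[Sections 0.4 and 0.5]{OP} can be stated as follows. The invariant $\langle\prod\tau_{r_i-1}(\omega)\rangle_g$ counts the nodal covers of genus $g$ with $r_i=|\nu^i|+|S_i|+2h_i-1$, each with weight
\[
\frac1{|\Aut f|}\prod_{i=1}^n\ \frac{\prod_s\nu^i_s}{|\nu^i|!}\ [t^{2h_i}]\ \mathcal S(t)^{|\nu^i|-1}\prod_s\mathcal S(\nu_s^it).
\]
The statement in \cite{OP} allows disconnected domains on both sides. The connected statement follows by taking logarithms, since the weights are multiplicative over connected components.

A rational tail has at most one branch point, so it maps isomorphically to $\bp^1$. Removing the rational tails preserves connectedness and genus, and creates no new tails. Conversely, one may attach any number $j$ of tails over $b_i$. This appends $j$ parts equal to 1 to $\nu^i$, raises $r_i$ by $2j$, and multiplies $|\Aut f|$ by $j!$. With $a$ defined from $\mu_i$ and the pruned cover, we then have $r_i=\mu_i-2(a-j)$. The coefficient of $\tau_{r_i-1}(\omega)$ in \eqref{eq:cheb} is $(-1)^{a-j}(\mu_i-a+j-1)!/(a-j)!$. Summing over $j$ for each $i$ produces the weights \eqref{eq:weight}, which proves (i). Part (ii) is the case $l=1$ of Lemma~\ref{th:weights}.

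For (iii), the dual graph is a tree and every component is rational. Each component of $\Sigma$ meets at least two of the sets $S_i$, each in one point, and no two components meet the same two sets. So an automorphism preserves each component and fixes its points of $\bigcup S_i$. It is trivial on a component with three or more such points. A component with two such points is the cover $\zeta\mapsto\zeta^e$, which has $e$ automorphisms. Since $n\geq3$, one of its two points lies in a set $S_i$ with $|S_i|\geq2$. By Lemma~\ref{th:weights}, that point supplies its own factor $e$ to the weight. Hence every term of \eqref{eq:gwcount} is a non-negative integer.
\end{proof}

\begin{example}
Let $(g,n)=(0,3)$ with $|\mu|$ odd. If the triangle inequalities hold, the only contribution is the smooth cover. If $\mu_1>\mu_2+\mu_3$, the only contribution consists of the covers $\zeta^{\mu_2}$ and $\zeta^{\mu_3}$, joined by a contracted sphere over $b_1$. It has weight $\mu_2\mu_3$ and has $\mu_2\mu_3$ automorphisms. In both cases $N_{0,3}=1$. This accounts for the discrepancy $N_{0,3}(2d-1,1,1)\neq P_{0,3}(2d-1,1,1)$ noted in \cite{DN}.
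\end{example}

\end{document}
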